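\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{The phase transition in random Horn satisfiability\\ under general clause distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ consist of $m$ independent Horn clauses in $n$ variables, drawn from a distribution that may depend on $n$ in any way. For every distribution that is invariant under renaming the variables, we determine the threshold function, the asymptotic probability that $\Phi$ is satisfiable, and a necessary and sufficient condition for the threshold to be sharp. This extends Istrate's theorem on the uniform distribution and corrects its limit. We also obtain the threshold and a sharpness criterion without symmetry, assuming only that the positive literal of a clause is chosen independently of the negative ones. Finally, over all distributions, we identify the possible limit curves and show that the narrowest possible scaling window has relative width of order $n^{-1/2}$.
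\end{abstract}

\section{Introduction}

Since the work of Erd\H{o}s and R\'enyi \cite{ER}, three questions have been asked about each \emph{phase transition} in a random structure: where it occurs, whether it is sharp, and what curve the probability follows across it. A threshold always exists for a monotone property \cite{BT}, but the three questions can be very hard. For random $k$-SAT, sharpness is a theorem of Friedgut \cite{Fri}, and the existence of a limiting critical density was settled only recently (see \cite{Gam}). The answers are also usually tied to one distribution on the instances. For a tractable problem one may hope to treat a whole class of distributions at once, as Friedrich and Rothenberger \cite{FR} did for 2-SAT with unequal variable frequencies.

For Horn satisfiability the starting point is the theorem of Istrate \cite{I1} on clauses chosen uniformly among all Horn clauses. The threshold is coarse and has order $2^n$, and the limit probability is stated to be $1-\prod_{k\ge0}(1-e^{-2^kc})$. Istrate then considered uniform clauses of length at most $k$ \cite{I2} and fixed finite sets of clause types \cite{I3}. Moore, Istrate, Demopoulos and Vardi \cite{MIDV} treated formulas with a single negative clause and linearly many positive clauses of bounded length. The analogous process on undirected hypergraphs, with a fixed distribution of edge sizes, was analyzed by Darling and Norris \cite{DN} and by Darling, Levin and Norris \cite{DLN}. Each of these works fixes a particular family of distributions, and the behavior changes considerably from one family to another.

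Here we let the distribution vary freely with $n$. If it treats all variables alike, we answer the three questions with no further hypothesis. In particular, clause lengths may be unbounded and their frequencies may be of any orders of magnitude. We answer the first two questions for a much larger class, in which the set of negated variables has an arbitrary distribution. We then determine which limit curves, and how narrow a window, can occur when nothing at all is assumed.

Our method does not follow the run of an algorithm. It replaces the formula by $n+1$ independent exponential variables. The idea of giving each individual a random resistance comes from epidemic theory \cite{Sel,ST} and is also used in bootstrap percolation \cite{JLTV}. Section~\ref{sec:comments} explains the connection.

\section{Results}

Let $V=\{1,\dots,n\}$, $n\ge2$, be the set of variables, and let $V^+=V\cup\{\bot\}$. We write a Horn clause as $B\to x$. Its \emph{body} $B\subseteq V$ is the set of negated variables. Its \emph{head} $x\in V^+\setminus B$ is the unnegated variable, or $\bot$ if there is none. The clause is \emph{negative} if $x=\bot$ and \emph{positive} otherwise. The empty clause is excluded. We identify an assignment with its set $S\subseteq V$ of true variables, so that $S$ violates $B\to x$ exactly when $B\subseteq S$ and $x\notin S$.

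Given a probability distribution $\mu$ on the clauses, let $P(m)$ be the probability that $m$ independent samples from $\mu$ form a satisfiable formula. For real $t$ put $P(t)=P(\lfloor t\rfloor)$. We always assume that the support of $\mu$ is unsatisfiable, since otherwise $P\equiv1$. Limits are taken as $n\to\infty$ along an arbitrary sequence $\mu=\mu_n$. The letter $C$ denotes positive absolute constants.

\begin{definition}
A sequence $\theta$ is a \emph{threshold function} if $P(m)\to1$ for $m=o(\theta)$ and $P(m)\to0$ for $m=\omega(\theta)$. Let $\tau\to\infty$. A nonincreasing function $\varphi:(0,\infty)\to[0,1]$ is a \emph{limit curve} at scale $\tau$ if $P(c\tau)\to\varphi(c)$ at every continuity point $c$ of $\varphi$. The threshold is \emph{sharp at $\tau$} if $P(c\tau)\to1$ for all $c<1$ and $P(c\tau)\to0$ for all $c>1$.
\end{definition}

Call $\mu$ \emph{symmetric} if it is invariant under all permutations of $V$. Such a distribution is determined by the probability $p_j$ of drawing a positive clause with $|B|=j$ and the probability $q_j$ of drawing a negative clause with $|B|=j$. Our standing assumption says that $p_0>0$ and $\sum_j q_j>0$. Define
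\[
a_k=\frac1n\sum_{j=0}^{n-1}p_j\frac{\binom kj}{\binom{n-1}j},\quad
h_k=\sum_{i=0}^k\frac1{n-i}\quad(0\le k<n),\qquad
b_k=\sum_{j=1}^nq_j\frac{\binom kj}{\binom nj}\quad(0\le k\le n).
\]
We set $a_n=0$ and $h_n=\infty$, and read a ratio with denominator $0$ as $\infty$. For $y>0$ let
\[
\theta(y)=\max_{0\le k\le n}\ \min\Big\{\frac{h_k}{a_k},\frac y{b_k}\Big\},\qquad \theta=\theta(1).
\]
Let $L=\lfloor\sqrt n\rfloor$. For $t>0$ put $A_k=nta_k$, and define $G_k$ recursively by
\begin{equation}\label{eq:G}
G_0=1,\qquad \sum_{j=0}^kG_j\frac{(-A_j)^{k-j}}{(k-j)!}=0\quad(1\le k<L).
\end{equation}
With $\pi_k=G_ke^{-A_k}$ and $\kappa=\min\{k\ge L:h_k>ta_k\}$, set
\begin{equation}\label{eq:Psi}
\Psi(t)=\sum_{k<L}\pi_ke^{-tb_k}+\Big(1-\sum_{k<L}\pi_k\Big)e^{-tb_\kappa}.
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\mu$ be any symmetric distribution on Horn clauses.
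\begin{enumerate}
\item $\theta$ is a threshold function. More precisely, for all $n$ and $m$,
\begin{equation}\label{eq:thr}
1-Cm/\theta\le P(m)\le Ce^{-m/(C\theta)}.
\end{equation}
\item There is a sequence $\eps_n\to0$, independent of $\mu$, such that for all large $n$ and all $m\ge1$,
\[
\Psi((1+\eps_n)m)-\eps_n\le P(m)\le\Psi((1-\eps_n)m)+\eps_n .
\]
In particular, $P$ and $\Psi$ have the same limit curves at every scale.
\item The threshold is sharp if and only if
\[
p_0\theta\to\infty\qquad\text{and}\qquad\theta(y)/\theta\to1\ \text{ for every fixed }y>0.
\]
In that case it is sharp at $\theta$.
\end{enumerate}
\end{theorem}

Thus sharpness can fail for only two reasons. Either the expected number of positive unit clauses at the threshold does not tend to infinity, or multiplying the rate of the negative clauses by a constant moves the threshold. Both occur within one simple family.

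\begin{example}
Fix $\gamma>0$, and let $p_0=n^{-\gamma}$ and $p_2=q_3=(1-p_0)/2$. For $1\ll k\ll n$ we have
\[
h_k/a_k\sim\frac{k}{p_0+k^2/(2n^2)},\qquad b_k\sim\frac{k^3}{2n^3}.
\]
If $\gamma\ge2$, then $h_k/a_k=O(1/p_0)$ for all $k<n$, so $p_0\theta=O(1)$. If $1<\gamma<2$, then $h_k/a_k$ peaks at $k\sim n\sqrt{2p_0}$, where $1/b_k$ is of larger order. Hence $\theta(y)\sim n^{1+\gamma/2}/\sqrt2$ for every $y$. If $\gamma\le1$ and $y\le1$, the two terms balance at $k$ of order $(yn^3p_0)^{1/4}$, so $\theta(y)$ has order $y^{1/4}(n/p_0)^{3/4}$. The threshold is therefore sharp exactly when $1<\gamma<2$.
\end{example}

The model of \cite{I1} is another special case. As in that paper, $c$ stands for the limiting expected number of positive unit clauses.

\begin{corollary}\label{cor:unif}
Let $\mu$ be uniform on the $N=(n+2)2^{n-1}-1$ nonempty Horn clauses, and let $mn/N\to c\in(0,\infty)$. Then
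\[
P(m)\to\sum_{k\ge0}D_k\frac{c^k}{k!}e^{-2^kc}=e^{-c}+ce^{-2c}+\tfrac32c^2e^{-4c}+\cdots,
\]
where $D_k=1,1,3,25,\dots$ is the number of acyclic digraphs on $k$ labelled vertices.
\end{corollary}

This confirms the order and the coarseness of the threshold found in \cite{I1}, but not the limit stated there. Indeed, for $c\ge2$ we have $1-\prod_k(1-e^{-2^kc})\le\sum_ke^{-2^kc}<e^{-c}+ce^{-2c}$. Section~\ref{sec:comments} explains the discrepancy. (The number of clauses is also given in \cite{I1} as $(n+2)2^n-1$, which changes the normalization of $m$ by a factor $2$.)

\medskip
We next drop symmetry. Call $\mu$ \emph{separable} if there are nonnegative numbers $\nu(B)$ and $w_x$ such that
\[
\mu(B\to x)=\nu(B)\,w_x\qquad\text{for all }B\subseteq V,\ x\in V\setminus B.
\]
In words, the body and the head of a positive clause are drawn independently, and tautologies are discarded. Nothing is assumed about $\nu$, about $w$, or about the negative clauses. The class contains all symmetric distributions. It also allows arbitrary variable frequencies, and bodies restricted to an arbitrary hypergraph. Put
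\[
a(S)=\sum_{B\subseteq S}\nu(B),\qquad b(S)=\sum_{B\subseteq S}\mu(B\to\bot).
\]
Let the random set $S_s$ contain each $x\in V$ independently with probability $1-e^{-sw_x}$, and define
\[
f_{t,y}(s)=\Pr[\,t\,a(S_s)\le s\ \text{ and }\ t\,b(S_s)<y\,],\qquad
\Lambda(t,y)=\int_0^\infty\ln\frac1{1-f_{t,y}(s)}\,\frac{ds}s\in[0,\infty].
\]

\begin{theorem}\label{thm:sep}
Let $\mu$ be any separable distribution on Horn clauses. Then
\[
\theta^*=\inf\{t>0:\Lambda(t,1)\le1\}
\]
is a threshold function, and \eqref{eq:thr} holds with $\theta^*$ in place of $\theta$. Moreover, for every $\tau\to\infty$:
\begin{enumerate}
\item $P(c\tau)\to0$ for all $c>1$ if and only if $\Lambda(c\tau,y)\to0$ for all $c>1$ and $y>0$;
\item $P(c\tau)\to1$ for all $c<1$ if and only if $\Lambda(c\tau,y)\to\infty$ for all $c<1$ and $y>0$.
\end{enumerate}
Hence the threshold is sharp at $\tau$ exactly when both conditions on $\Lambda$ hold.
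\end{theorem}

Our last result concerns the class of all distributions.

\begin{theorem}\label{thm:all}
\leavevmode
\begin{enumerate}
\item For every distribution on Horn clauses and every integer $m\ge1$,
\[
P(m-1)-P(m)\le16\sqrt{n+1}/m .
\]
Hence $P(m_1)\ge\frac34$ and $P(m_2)\le\frac14$ imply $m_2-m_1\ge m_1/(32\sqrt{n+1})$. For some symmetric distributions one can take $m_2-m_1=O(m_1/\sqrt n)$.
\item A nonincreasing function $\varphi:(0,\infty)\to[0,1]$ is a limit curve of some sequence of distributions on Horn clauses if and only if $\varphi(c)^{1/c}$ is nonincreasing. Every such curve arises from symmetric distributions whose maximum clause length grows as slowly as we wish.
\end{enumerate}
\end{theorem}

Part 1 is in the spirit of Wilson's lower bound for the window of $k$-SAT \cite{Wil}. Note that the relative width is controlled by the number of variables, even when there are exponentially many clauses. The curves in part 2 are the survival functions with \emph{increasing hazard rate average}. Birnbaum, Esary and Marshall \cite{BEM} showed that these describe the limits of arbitrary monotone systems with exponential components, so the necessity of the condition is essentially their result. Our contribution to part 2 is that symmetric Horn formulas already produce the whole class. Ahlberg and Steif \cite{AS} proved a related universality result for monotone Boolean functions.

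\section{Notation and useful results}

We write $Po(t)$ for a Poisson variable with mean $t$, and $Q(t)=\E P(Po(t))$ for the satisfiability probability with $Po(t)$ clauses. Both $P$ and $Q$ are nonincreasing. Exponential variables have mean $1$. We use the following standard facts.

\begin{fact}[R\'enyi \cite{Ren}]\label{f:renyi}
The order statistics $W_0<\dots<W_{n-1}$ of $n$ independent exponential variables can be written as $W_k=\sum_{i=0}^k\eta_i/(n-i)$, with $\eta_0,\dots,\eta_{n-1}$ independent and exponential.
\end{fact}

\begin{fact}[H\'ajek--R\'enyi \cite{HR}]\label{f:hr}
Let $X_0,\dots,X_{n-1}$ be independent, with mean $0$ and variances $\sigma_i^2$, and let $0<c_0\le\dots\le c_{n-1}$. Then
\[
\Pr\Big[\max_{\ell\le k<n}\frac{|X_0+\dots+X_k|}{c_k}\ge\eps\Big]\le\frac1{\eps^2}\Big(\frac1{c_\ell^2}\sum_{i\le\ell}\sigma_i^2+\sum_{k>\ell}\frac{\sigma_k^2}{c_k^2}\Big).
\]
\end{fact}

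\begin{fact}\label{f:prod}
Consider functions of $m$ independent real random variables.
\begin{enumerate}
\item[(a)] {\rm(Harris, see \cite{BLM})} Decreasing events $F_j$ satisfy $\Pr[\bigcap_jF_j]\ge\prod_j\Pr[F_j]$.
\item[(b)] {\rm(Efron--Stein, see \cite{BLM})} If each $X^{(i)}$ does not depend on the $i$th variable, then $\Var X\le\sum_i\E(X-X^{(i)})^2$.
\item[(c)] {\rm(Loomis--Whitney, see \cite{Fin})} If $m\ge2$, $F\subseteq\bigcap_{i=1}^mF_i$, and each event $F_i$ does not depend on the $i$th variable, then $\Pr[F]^{m-1}\le\prod_i\Pr[F_i]$.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:hell}
The total variation distance between two probability densities $g,g'$ is at most $\big(2-2\int\sqrt{gg'}\big)^{1/2}$.
\end{fact}

Two simple lemmas let us pass between $P$ and $Q$. The second is the argument of \cite{BT}.

\begin{lemma}\label{l:poi}
For integers $m\ge1$ and for $0<\eps<1$,
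\[
Q((1+\eps)m)-\frac2{\eps^2m}\le P(m)\le Q((1-\eps)m)+\frac2{\eps^2m}.
\]
In particular, $P$ and $Q$ have the same limit curves.
\end{lemma}

\begin{proof}
By monotonicity, $Q(t)\le P(m)+\Pr[Po(t)<m]$ and $Q(t)\ge P(m)-\Pr[Po(t)>m]$. Apply Chebyshev's inequality at $t=(1\pm\eps)m$.
\end{proof}

\begin{lemma}\label{l:bt}
Suppose that $Q(\vartheta/10)\ge1/10$ and $Q(10\vartheta)\le9/10$. Then for all $t$ we have $1-Ct/\vartheta\le Q(t)\le Ce^{-t/(C\vartheta)}$, and \eqref{eq:thr} holds with $\vartheta$ in place of $\theta$.
\end{lemma}

\begin{proof}
A formula with $Po(s+t)$ clauses is a conjunction of independent formulas with $Po(s)$ and $Po(t)$ clauses, so $Q(s+t)\le Q(s)Q(t)$. Hence $Q(t)\le(9/10)^{\lfloor t/(10\vartheta)\rfloor}$. If $0<t\le\vartheta/10$, put $j=\lfloor\vartheta/(10t)\rfloor\ge\vartheta/(20t)$. Then $Q(t)^j\ge1/10$, so $Q(t)\ge1-(\ln10)/j$. For larger $t$ the lower bound is trivial.

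Finally, $\Pr[Po(m/2)\le m]\ge1/2$ by Markov's inequality, and $\Pr[Po(8m)\ge m]\ge1/2$ by Chebyshev's. Thus $P(m)\le2Q(m/2)$ and $1-P(m)\le2(1-Q(8m))$.
\end{proof}

\section{The Replacement Lemma}

In this section $\mu$ is arbitrary. For $x\in V^+$ and $S\subseteq V$, let $\alpha_x(S)$ be the probability that a random clause has head $x$ and a body contained in $S$. This is nondecreasing in $S$, and the numbers $\mu_x=\alpha_x(V)$ sum to $1$.

\begin{definition}
A \emph{token} is a pair $(x,v)$ with \emph{head} $x\in V^+$ and \emph{mark} $v\in(0,\mu_x]$. A random token is a uniform point of the disjoint union of these intervals. A set $S\subseteq V$ \emph{violates} $(x,v)$ if $x\notin S$ and $v\le\alpha_x(S)$. A \emph{model} of a list of clauses, or of tokens, is a set that violates none of them.
\end{definition}

Tokens are simpler than clauses because, for each head, only the smallest mark matters.

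\begin{lemma}[Replacement Lemma]\label{l:rep}
\leavevmode
\begin{enumerate}
\item $P(m)$ equals the probability that $m$ independent random tokens have a model.
\item Let $\xi_x$, $x\in V^+$, be independent exponential variables. Then $Q(t)=\Pr[T>t]$, where
\[
T=\max_{S\subseteq V}\ \min_{x\in V^+\setminus S}\frac{\xi_x}{\alpha_x(S)} .
\]
\item Let $Y=\xi_\bot$, let $W_0<\dots<W_{n-1}$ be the order statistics of $(\xi_x)_{x\in V}$, and let $W_n=\infty$. If $\mu$ is symmetric, then
\begin{equation}\label{eq:T}
T=\max_{0\le k\le n}\ \min\Big\{\frac{W_k}{a_k},\frac Y{b_k}\Big\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $S\cap S'$ violates a clause or a token with head $x$, then one of $S,S'$ omits $x$, and that set violates it too. So in both settings the family $\mathcal F$ of models is closed under intersection. If it is nonempty, it has a least element $S_*$. It follows that
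\[
\mathbf 1[\mathcal F\ne\emptyset]=\sum_{\mathcal C\subseteq\mathcal F}(-1)^{|\mathcal C|-1},
\]
where $\mathcal C$ runs over nonempty chains under inclusion. Indeed, adding or removing $S_*$ pairs off all chains other than $\{S_*\}$, and paired chains have opposite signs.

Now fix a nonempty chain $\mathcal C$ of subsets of $V$. For each $x\in V^+$ outside its least member, let $S^x$ be the largest member that omits $x$. A clause or token with head $x$ is violated by some member of $\mathcal C$ if and only if it is violated by $S^x$. Those with any other head are violated by no member. So a random clause and a random token have the same probability $\lambda(\mathcal C)=\sum_x\alpha_x(S^x)$ of being violated by some member. In both settings, taking expectations gives
\begin{equation}\label{eq:exact}
\Pr[\mathcal F\ne\emptyset]=\sum_{\mathcal C}(-1)^{|\mathcal C|-1}(1-\lambda(\mathcal C))^m .
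\end{equation}

2. With $Po(t)$ tokens, the marks of the different heads form independent Poisson processes of rate $t$. Extending these processes to $(0,\infty)$ changes nothing, because $\alpha_x(S)\le\mu_x$. Write their first points as $\xi_x/t$. Then $S$ is a model exactly when $\xi_x>t\alpha_x(S)$ for all $x\in V^+\setminus S$.

3. If $|S|=k$, then $\alpha_\bot(S)=b_k$, and $\alpha_x(S)=a_k$ for all $x\in V\setminus S$. The largest value of $\min_{x\in V\setminus S}\xi_x$ over such sets is $W_k$.
\end{proof}

\subsection{Comments on the Replacement Lemma}\label{sec:comments}

Part 2 is in substance known. It is a form of the equivalence between hypergraph triggering models and general threshold models proved by Chen, Teng and Zhang \cite{CTZ}. Part 3 is the analogue of the constructions in \cite{Sel,ST,JLTV}. The proof above rests on the familiar fact that a cone has Euler characteristic $1$. It needs no independence between heads and therefore applies to a fixed number of clauses, which Theorem~\ref{thm:all} requires.

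The lemma takes the place of the Uniformity Lemma of \cite{I1}. The first part of that lemma asserts that the formula left after a step of positive unit resolution is again uniformly random, given its size. This is not so. In the uniform model the number $Z$ of positive unit clauses is asymptotically $Po(c)$. Given that a first step takes place, the number of these clauses that remain is $Z-1$ conditioned on $Z\ge1$, and this is not $Po(c)$. For instance, the algorithm accepts after exactly one step essentially when there is one positive unit clause $\emptyset\to x$ and no clause with body $\{x\}$. This has limiting probability $ce^{-c}\cdot e^{-c}$, as in Corollary~\ref{cor:unif}, whereas uniformity would give $(1-e^{-c})e^{-2c}$.

\section{The proof outline}

By Fact~\ref{f:renyi} we have $\E W_k=h_k$. So $\theta$ is obtained from \eqref{eq:T} by replacing each random variable with its mean. The right side of \eqref{eq:T} is nondecreasing and homogeneous of degree one in $(W_0,\dots,W_{n-1},Y)$. Consequently, changing each of these variables by a factor in $[1-\eps,1+\eps]$ changes $T$ by a factor in the same interval, whatever the numbers $a_k$ and $b_k$ may be. This is why no regularity of $\mu$ is needed.

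Lemma~\ref{l:ord} shows that the ratios $W_k/h_k$ are simultaneously bounded in probability, which gives part 1 of Theorem~\ref{thm:main}. It also shows that they are simultaneously close to $1$ when $k$ is large. For small $k$, the numbers $nW_k$ are close to the points of a Poisson process, and Lemma~\ref{l:gon} computes their contribution. This gives part 2. The only randomness that remains is in $Y$ and in the first few $W_k$, which accounts for the two conditions in part 3.

The ratio $h_k/a_k$ is a discrete counterpart of the structure function of \cite{DLN}, where a random initial phase is likewise followed by a deterministic one.

\section{The key lemmas}

\begin{lemma}\label{l:ord}
We have $\Pr[W_k>h_k/2]\ge1/5$ for every $k<n$. Moreover, for every $\eps>0$,
\[
\Pr\Big[\max_{\ell\le k<n}\Big|\frac{W_k}{h_k}-1\Big|\ge\eps\Big]\le\frac{\Delta_\ell}{\eps^2},
\]
where $\Delta_0\le7$, and $\Delta_\ell\le C/\ell+C/\ln^2n$ for $1\le\ell\le\sqrt n$.
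\end{lemma}

\begin{proof}
Let $r_k=1/((n-k)h_k)\le1$. By Fact~\ref{f:renyi},
\[
\Var W_k=\sum_{i\le k}(n-i)^{-2}\le\frac{h_k}{n-k}=r_kh_k^2 .
\]
The one-sided Chebyshev inequality now gives $\Pr[W_k\le h_k/2]\le r_k/(r_k+1/4)\le4/5$.

Fact~\ref{f:hr}, with $c_k=h_k$, gives the second claim with $\Delta_\ell=r_\ell+\sum_{\ell<k<n}r_k^2$. Since $h_k\ge(k+1)/n$,
\[
r_k\le\frac1{k+1}+\frac1{n-k}.
\]
As $r_0=1$, we get $\Delta_0=\sum_kr_k^2\le4\sum_{j\ge1}j^{-2}<7$. Now let $1\le\ell\le\sqrt n$. The same bound shows that $r_\ell$ and the terms with $n-k>\sqrt n$ contribute $O(1/\ell)$. If $n-k\le\sqrt n$, then $h_k\ge\ln\frac{n+1}{n-k}\ge\frac12\ln n$. So the remaining terms contribute $O(1/\ln^2n)$.
\end{proof}

Write $\Gamma_k=\eta_0+\dots+\eta_k$, with $\eta_i$ as in Fact~\ref{f:renyi}. Let $T'$ be given by \eqref{eq:T} with $W_k$ replaced by
\[
W'_k=\begin{cases}\Gamma_k/n,&k<L,\\ h_k,&k\ge L.\end{cases}
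\]

\begin{lemma}\label{l:gon}
$\Pr[T'>t]=\Psi(t)$ for every $t>0$. In particular, $\Psi$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $K$ be the least $k$ with $W'_k>ta_k$. Since $b_k$ is nondecreasing, $T'>t$ holds exactly when $Y>tb_K$. Thus $\Pr[T'>t]=\E e^{-tb_K}$. If $K\ge L$, then $K=\kappa$. It remains to show that $\Pr[K=k]=\pi_k$ for $k<L$.

The vector $(\Gamma_0,\dots,\Gamma_k)$ has density $e^{-v_k}$ on $\{0<v_0<\dots<v_k\}$, and $A_0\le\dots\le A_k$. Therefore
\[
\Pr[K=k]=\Pr[\Gamma_j\le A_j\text{ for }j<k,\ \Gamma_k>A_k]=G'_ke^{-A_k},
\]
where $G'_0=1$ and $G'_k$ is the volume of $\{0<v_0<\dots<v_{k-1}: v_j\le A_j\text{ for all }j\}$. For $k\ge1$ and $z\ge A_{k-1}$, split the simplex $\{0<v_0<\dots<v_{k-1}<z\}$ according to the first $j$ with $v_j>A_j$, taking $j=k$ if there is none. This gives
\[
\frac{z^k}{k!}=\sum_{j=0}^kG'_j\frac{(z-A_j)^{k-j}}{(k-j)!}.
\]
Both sides are polynomials in $z$, so we may put $z=0$. We obtain the recursion \eqref{eq:G}, and hence $G'_k=G_k$.
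\end{proof}

Up to sign, the $G_k$ are values of the Gontcharoff polynomials used in epidemic theory \cite{LP}.

\section{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1. Let $k$ attain the maximum that defines $\theta$. If $Y>1/2$ and $W_k>h_k/2$, then $T>\theta/2$. (The second condition is not needed if $k=n$.) By Lemma~\ref{l:ord}, $Q(\theta/2)\ge e^{-1/2}/5>1/10$.

In the other direction, $T\le\theta\max\{Y,\max_{k<n}W_k/h_k\}$. Lemma~\ref{l:ord} with $\ell=0$ and $\eps=9$ gives $Q(10\theta)\le e^{-10}+7/81$. Now apply Lemma~\ref{l:bt}.

\medskip
2. Put $\eps=(\ln n)^{-2/3}$ and let $n$ be large. For $k<L$ we have $1\le W_k/W'_k\le n/(n-L)\le1+\eps$. By Lemma~\ref{l:ord}, with probability $1-O(\eps)$ we also have $|W_k/W'_k-1|\le\eps$ for all $L\le k<n$. In that case $|T/T'-1|\le\eps$. By Lemma~\ref{l:gon}, for all $t>0$,
\begin{equation}\label{eq:QPsi}
\Psi\Big(\frac t{1-\eps}\Big)-O(\eps)\le Q(t)\le\Psi\Big(\frac t{1+\eps}\Big)+O(\eps).
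\end{equation}
We claim that, for all $m\ge1$,
\begin{equation}\label{eq:PQ}
Q((1+\eps)m)-O(\eps)\le P(m)\le Q((1-\eps)m)+O(\eps).
\end{equation}
For $m\ge n^{1/4}$ this follows from Lemma~\ref{l:poi}. For smaller $m$, note that $a_L\le1/n$, $h_L\ge(L+1)/n$ and $b_L\le L/n$. These bounds give
\begin{equation}\label{eq:sqrt}
\theta\ge\sqrt n .
\end{equation}
By Lemma~\ref{l:bt}, the three probabilities in \eqref{eq:PQ} are then all $1-O(n^{-1/4})$, which proves the claim. All implied constants are absolute, so \eqref{eq:QPsi} and \eqref{eq:PQ} give part 2 with $\eps_n=C\eps$.

\medskip
3. By Lemma~\ref{l:poi}, sharpness at $\tau$ is equivalent to $T/\tau\to1$ in probability. Suppose that it holds. Then $\tau=\Theta(\theta)$ by part 1. Since $b_0=0$, we have $T\ge W_0/a_0=\eta_0/p_0$, and so $e^{-2p_0\tau}\le Q(2\tau)\to0$. Thus the condition $p_0\theta\to\infty$ is necessary.

From now on assume only that $p_0\theta\to\infty$. We show that
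\begin{equation}\label{eq:TY}
T/\theta(Y)\to1\quad\text{in probability.}
\end{equation}
Fix $\ell\ge1$ and $0<\eps<1/2$. In the maxima that define $T$ and $\theta(Y)$, the terms with $k<\ell$ are at most $n(W_\ell+h_\ell)/p_0$. This variable has mean $O(\ell/p_0)=o(\theta)$, whereas $\theta(Y)\ge\min\{1,Y\}\,\theta$. So with probability $1-o(1)$ all these terms are below $\theta(Y)/2$. With probability at least $1-\Delta_\ell/\eps^2$, each term of $T$ with $k\ge\ell$ is within a factor $1\pm\eps$ of the corresponding term of $\theta(Y)$. Hence
\[
\limsup_{n\to\infty}\Pr\big[\,|T/\theta(Y)-1|>\eps\,\big]\le\frac{C}{\ell\eps^2}.
\]
Letting $\ell\to\infty$ proves \eqref{eq:TY}.

The function $\theta(y)$ is nondecreasing, and $Y$ lies on either side of any fixed $y>0$ with positive probability. So $\theta(Y)/\tau\to1$ in probability if and only if $\theta(y)/\tau\to1$ for every fixed $y$. The case $y=1$ forces $\tau\sim\theta$. Conversely, $\tau=\theta$ is an admissible scale by \eqref{eq:sqrt}.
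\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
Here $a_k=2^k/N$ for $k<n$, and $b_k=(2^k-1)/N$. By Theorem~\ref{thm:main} it suffices to find the limit of $\Psi(t)$ when $tn/N\to c$.

For fixed $k$ we have $A_k\to2^kc$ and $tb_k\to0$. The numbers $D_k$ are determined by $D_0=1$ and $\sum_{j=0}^k(-1)^{k-j}\binom kj2^{j(k-j)}D_j=0$ for $k\ge1$ (see \cite{Sta}). Comparing this with \eqref{eq:G} gives $G_k\to D_kc^k/k!$. For large $n$ and all $k<L$ we have $\pi_k\le\Pr[\Gamma_k>A_k]\le(k+1)/(2^{k-1}c)$. So dominated convergence applies to the first sum in \eqref{eq:Psi}. The other term tends to $0$, because $tb_\kappa\ge tb_L\sim c2^L/n\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sep}}

Attach to each $x\in V$ an independent Poisson process of rate $w_x$, with first point $\xi_x/w_x$. Let $S_s=\{x:\xi_x\le sw_x\}$ be the set of variables that have a point in $(0,s]$. For $x\in V\setminus S$ we have $\alpha_x(S)=a(S)w_x$, and $\alpha_\bot(S)=b(S)$. We claim that, for $t>0$,
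\begin{equation}\label{eq:onedim}
T>t\iff\text{there is }s>0\text{ with }t\,a(S_s)\le s\text{ and }t\,b(S_s)<\xi_\bot .
\end{equation}
Given such an $s$, every $x\in V\setminus S_s$ has $\xi_x>sw_x\ge t\alpha_x(S_s)$, so the set $S_s$ witnesses $T>t$. Conversely, let $S$ witness $T>t$, and put $s=t\,a(S)$. This is positive, because an unsatisfiable support contains a positive unit clause. Every $x\in V\setminus S$ has $\xi_x>sw_x$, so $S_s\subseteq S$. Both inequalities now follow from the monotonicity of $a$ and $b$.

Fix $y>0$. The family
\[
\mathcal D_t(s)=\{S\subseteq V: t\,a(S)\le s,\ t\,b(S)<y\}
\]
is closed under taking subsets and shrinks as $t$ grows. Put
\[
u(t,y)=\Pr[S_s\notin\mathcal D_t(s)\text{ for all }s>0].
\]
By \eqref{eq:onedim}, $1-Q(t)=\E\,u(t,\xi_\bot)$. Since $u$ is nonincreasing in $y$, for every $y>0$ we have
\begin{equation}\label{eq:uQ}
1-Q(t)\ge(1-e^{-y})\,u(t,y),\qquad Q(t)\ge e^{-y}\,(1-u(t,y)).
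\end{equation}

The quantity $u$ depends on the whole process $(S_s)$, while $\Lambda$ depends only on its distribution at each single time. No concentration is available at this level of generality. Nevertheless, each of the two quantities controls the other after an arbitrarily small change in $t$.

\begin{lemma}\label{l:sandwich}
Let $\rho>1$, and put $u_+=u(\rho t,y)$ and $u_-=u(t/\rho,y)$. Then
\[
\ln\rho\cdot\ln\frac1{u_+}\ \le\ \Lambda(t,y)\ \le\ \ln\frac\rho{\rho-1}\cdot\frac{1-u_-}{u_-^2}.
\]
\end{lemma}

\begin{proof}
Write $f=f_{t,y}$ and $g=-\ln(1-f)$. For every $R>1$,
\begin{equation}\label{eq:avg}
\Lambda(t,y)=\ln R\int_0^1\sum_{j\in\mathbb Z}g(R^{j+v})\,dv .
\end{equation}
So it suffices to bound the sum for fixed $v$. Let $s_j=R^{j+v}$, and let $F_j$ be the event $S_{s_j}\in\mathcal D_t(s_j)$. It has probability $f(s_j)$.

For the lower bound take $R=\rho$. Suppose that $S_s\in\mathcal D_{\rho t}(s)$, where $s_j\le s<s_{j+1}$. Then $t\,a(S_{s_j})\le s/\rho<s_j$ and $t\,b(S_{s_j})<y$, so $F_j$ occurs. The complements of the $F_j$ are decreasing events in the variables $\xi_x$. By Fact~\ref{f:prod}(a),
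\[
u_+\ge\Pr[\text{no }F_j\text{ occurs}]\ge\prod_j(1-f(s_j)).
\]
Hence $\sum_jg(s_j)\ge\ln(1/u_+)$.

For the upper bound take $R=\rho/(\rho-1)$, so that $s_i-s_j\ge s_i/\rho$ whenever $i>j$. We may assume $u_->0$. Fix $j$, and let $S'_s$ be the set of variables with a point in $(s_j,s_j+s]$. The process $(S'_s)$ is a copy of $(S_s)$ and is independent of $F_j$. For $i>j$ we have $S'_{s_i/\rho}\subseteq S_{s_i}$, so $F_i$ implies $S'_{s_i/\rho}\in\mathcal D_{t/\rho}(s_i/\rho)$. Therefore
\[
\Pr[F_j\text{ occurs and no }F_i\text{ with }i>j\text{ occurs}]\ge f(s_j)\,u_- .
\]
The events on the left are disjoint for different $j$. Also $\Pr[\bigcup_jF_j]\le1-u_-$, because $\mathcal D_t(s)\subseteq\mathcal D_{t/\rho}(s)$. It follows that
\[
\sum_jf(s_j)\le\frac{1-u_-}{u_-}\qquad\text{and}\qquad 1-f(s_j)\ge u_-\ \text{ for all }j.
\]
Since $g\le f/(1-f)$, we conclude that $\sum_jg(s_j)\le(1-u_-)/u_-^2$.
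\end{proof}

We first locate the threshold, using the lemma with $\rho=2$ and $y=1$. For fixed $\mu$, $Q(t)$ tends to $1$ as $t\to0$ and to $0$ as $t\to\infty$. By \eqref{eq:uQ} and the lemma, $\Lambda(t,1)$ tends to $\infty$ and to $0$, respectively. It is nonincreasing in $t$, so
\[
0<\theta^*<\infty\qquad\text{and}\qquad\Lambda(2\theta^*,1)\le1<\Lambda(\theta^*/2,1).
\]
The bound at $2\theta^*$ gives $u(4\theta^*,1)\ge e^{-1/\ln2}>0.23$, and hence $1-Q(4\theta^*)>1/10$. The bound at $\theta^*/2$ gives $1-u>u^2$ for $u=u(\theta^*/4,1)$. So $u<0.62$, and hence $Q(\theta^*/4)>1/10$. Lemma~\ref{l:bt} now yields \eqref{eq:thr} for $\theta^*$.

Next let $t=t_n$ be any sequence. By \eqref{eq:uQ}, $Q(t)\to0$ if and only if $u(t,y)\to1$ for every $y>0$. Likewise, $Q(t)\to1$ if and only if $u(t,y)\to0$ for every $y>0$. For fixed $\rho>1$, Lemma~\ref{l:sandwich} gives
\begin{align*}
\Lambda(t,y)\to0\ &\Longrightarrow\ u(\rho t,y)\to1\ \Longrightarrow\ \Lambda(\rho^2t,y)\to0,\\
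\Lambda(t,y)\to\infty\ &\Longrightarrow\ u(t/\rho,y)\to0\ \Longrightarrow\ \Lambda(t/\rho^2,y)\to\infty .
\end{align*}
As $\rho$ can be arbitrarily close to $1$, both equivalences of the theorem hold with $Q$ in place of $P$. Since $\tau\to\infty$, Lemma~\ref{l:poi} transfers them to $P$. \qed

\section{Proof of Theorem~\ref{thm:all}}

\paragraph{The bound on the window.}
The case $m=1$ is trivial, so let $m\ge2$. Draw $m$ tokens, and let $U_x$ be the smallest mark with head $x$, or $\infty$ if there is none. The vector $U=(U_x)_{x\in V^+}$ determines whether the tokens have a model. Let $Z$ be the number of its finite coordinates, and let $\zeta=\sum_x\min\{U_x,\mu_x\}$. For each choice of the set of finite coordinates, use Lebesgue measure on those coordinates. Then $U$ has density
\[
g_m=m(m-1)\cdots(m-Z+1)\,(1-\zeta)^{m-Z}\quad\text{if }Z\le m,
\]
and $g_m=0$ otherwise. The first factor counts the ways to choose the tokens that attain the minima. Each of the other tokens must fall in a region of measure $1-\zeta$. For $Z\le m$,
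\[
g_{m-1}\,g_{m+1}=g_m^2\,\frac{(m-Z)(m+1)}{m(m+1-Z)}=g_m^2\Big(1-\frac Z{m(m+1-Z)}\Big).
\]
The last factor lies in $[0,1]$, so its square root is at least as large as the factor itself. Lemma~\ref{l:rep} and Fact~\ref{f:hell} therefore give
\begin{equation}\label{eq:delta}
P(m-1)-P(m)\le P(m-1)-P(m+1)\le\sqrt{2\delta},\qquad\delta=\E\frac Z{m(m+1-Z)},
\end{equation}
where $Z$ is now the number of distinct heads among $m$ tokens.

Put $d=n+1$, so that $Z\le d$. If $m\ge2d$, then $\delta\le2d/m^2$. Suppose that $m<2d$, and let $X=m-Z$. By concavity and the Bonferroni inequalities,
\[
\E Z=\sum_x\big(1-(1-\mu_x)^m\big)\le d\Big(1-\Big(1-\frac1d\Big)^m\Big)\le m-\binom m2\frac1d+\binom m3\frac1{d^2}.
\]
Hence $\E X\ge\binom m2/(3d)\ge m^2/(12d)$. Deleting a token lowers $X$ by $1$ if another token has the same head, and otherwise leaves $X$ unchanged. At most $2X$ tokens are of the first kind, so $\Var X\le2\E X$ by Fact~\ref{f:prod}(b). Chebyshev's inequality now gives
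\[
\delta\le\E\frac1{1+X}\le\frac2{\E X}+\Pr\Big[X\le\frac{\E X}2\Big]\le\frac{10}{\E X}\le\frac{120d}{m^2}.
\]
In both cases \eqref{eq:delta} is at most $16\sqrt d/m$. Summing over $m_1<m\le m_2$ gives the bound on $m_2-m_1$.

\paragraph{The bound is attained.}
Let $k=\lfloor n/2\rfloor$, $p_0=4^{-n}$ and $q_{k+1}=1-p_0$. Then $a_j=a_0$ for $j<n$. Also $b_j=0$ for $j\le k$, and $b_j\ge2^{-n-1}$ for $j>k$. By \eqref{eq:T},
\[
W_k/a_0\le T\le\max\{W_k/a_0,\,2^{n+1}Y\}.
\]
The variable $W_k$ has mean $h_k\ge1/2$ and variance $O(1/n)$. Put $\tau=h_k/a_0\ge n4^n/2$. For fixed $z>0$, Chebyshev's inequality gives $\Pr[\,|T/\tau-1|>z/\sqrt n\,]\le C/z^2+o(1)$. Choose $z$ large and apply Lemma~\ref{l:poi} with $\eps=n^{-1/2}$. For large $n$ we get $P((1-C/\sqrt n)\tau)\ge3/4$ and $P((1+C/\sqrt n)\tau)\le1/4$.

\paragraph{The limit curves.}
If $m\ge2$ clauses are jointly satisfiable, then so are any $m-1$ of them. Fact~\ref{f:prod}(c) gives $P(m)^{m-1}\le P(m-1)^m$, so $P(m)^{1/m}$ is nonincreasing. For any limit curve $\varphi$, it follows that $\varphi(c)^{1/c}$ is nonincreasing on the continuity points of $\varphi$. At every other point $\varphi$ lies between its one-sided limits, so the same holds on all of $(0,\infty)$.

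Conversely, let $\varphi(c)=e^{-c\beta(c)}$ with $\beta:(0,\infty)\to[0,\infty]$ nondecreasing. For nonincreasing functions with values in $[0,1]$, convergence at the continuity points of the limit is equivalent to convergence in $L^1(e^{-c}dc)$. So the set of limit curves of symmetric distributions is closed under this convergence. Indeed, if limit curves $\varphi_j$ converge to $\varphi$, use the $j$th sequence of distributions and scales for $n_j\le n<n_{j+1}$, with $n_j$ growing fast enough. We may therefore assume that
\[
\beta(c)=\sum_{i=1}^r\beta_i\,\mathbf 1[c>c_i],\qquad r\ge1,\quad 0<\beta_i,c_i<\infty .
\]

Fix $\lambda\ge1$, and put $\ell_i=\lceil e^{\lambda c_i}\rceil$ and $\tau=\lambda n+\sum_i\beta_i$. For large $n$, spread mass $\lambda n/\tau$ uniformly over the positive unit clauses. For each $i$, spread mass $\beta_i/\tau$ uniformly over the negative clauses of length $\ell_i$.

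Draw $Po(c\tau)$ clauses, and let $S$ be the set of variables that occur as positive unit clauses. Each variable lies in $S$ independently with probability $1-e^{-c\lambda}$. The formula is satisfiable exactly when no negative clause has its body inside $S$. By the law of large numbers,
\[
Q(c\tau)=\E\exp\Big(-c\sum_i\beta_i\binom{|S|}{\ell_i}\Big/\binom n{\ell_i}\Big)\ \longrightarrow\ \exp\Big(-c\sum_i\beta_i(1-e^{-c\lambda})^{\ell_i}\Big).
\]
By Lemma~\ref{l:poi}, the right side is a limit curve. As $\lambda\to\infty$, the factor $(1-e^{-c\lambda})^{\ell_i}$ tends to $1$ for $c>c_i$ and to $0$ for $c<c_i$. So these curves converge to $\varphi$, which is therefore a limit curve too.

Each approximating sequence has bounded clause length. By making the $n_j$ grow faster, we can keep the maximum length eventually below any prescribed function that tends to infinity. \qed

\section{Further discussions and open problems}

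The criterion of Theorem~\ref{thm:sep} is less explicit than that of Theorem~\ref{thm:main}, since it involves the probability of a monotone event for independent bits. This cannot be avoided. Take any nontrivial increasing family $\mathcal A$ of subsets of $V$. Give the positive unit clauses a tiny total probability, and spread the rest over the clauses $B\to\bot$ with $B\in\mathcal A$. The distribution is separable, and unsatisfiability then amounts to membership of a random set in $\mathcal A$.

Two questions are not settled here. For distributions that are not separable we have the exact formula \eqref{eq:exact}, the Replacement Lemma and Theorem~\ref{thm:all}, but no analogue of the integral $\Lambda$. Mixtures of a bounded number of separable distributions would be the natural next case.

The second question concerns the interior of a sharp window. Part 2 of Theorem~\ref{thm:main} allows a factor $1\pm o(1)$ in $m$ and so does not resolve it, while Theorem~\ref{thm:all} gives only the smallest width over all distributions. For a given symmetric distribution and a Poisson number of clauses, \eqref{eq:T} describes the window exactly, as a boundary crossing problem for $(W_k)$. It would be interesting to extract from it an explicit formula for the order of the width.

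\end{document}
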